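\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,amsmath,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proof}{\noindent\textit{\underline{Proof}.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\textbf{On series of hypersurface singularities\\ and their non-isolated limits.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}

We give a general definition of Arnold's series and prove that they exhaust the classification of isolated hypersurface singularities. For each value of the Milnor number of a generic hyperplane section, the $\mu^*$-constant classes in a given number of variables form finitely many series. The limits of these series have a one-dimensional critical locus. It follows that a family of classes stable under deformation either contains all (suspended) plane curve singularities or is a finite union of series. For surfaces we construct infinitely many classes, no two of which are adjacent. Finally, the Brieskorn (a,b)-module of a limit is a quotient of the Brieskorn lattice of every distant member of the series.

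\bigskip
\noindent{\bf Key words.} Hypersurface singularity, series, one-dimensional singular locus, adjacency, arc space, Brieskorn module.

\bigskip
\noindent{\bf Classification.} 32 S 05, 32 S 15, 32 S 25, 32 S 40, 14 E 18.

\section{Introduction}

The purpose of this article is to show that functions with a one-dimensional critical locus organize the whole classification of isolated singularities. Arnold's lists [A.76] consist of infinite series $A_k$, $D_k$, $T_{p,q,r}$, $J_{k,i},\dots$, which tend to non-isolated singularities. He observed that ``although the series undoubtedly exist, it is not at all clear what a series is'' [A.75].

In Definition \ref{series}, a series is a family of equisingularity classes indexed by $\N^r$ and given by one normal form, with the indices as exponents. Lowering the indices gives adjacencies, and the Milnor number and the number of moduli are affine in the indices. We work in $n+1$ variables and write $\mu^{(n)}$ for the Milnor number of a generic hyperplane section. Our main results are the following.

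\begin{enumerate}[1)]
\item The finiteness theorem \ref{main}: for every $\lambda$, the classes with $\mu^{(n)}=\lambda$ are the disjoint union of finitely many series. No bound is imposed on the Milnor number or on the modality.
\item The dichotomy \ref{dichotomy}: a family of classes stable under deformation either contains all plane curve singularities, or is a finite union of series defined by finitely many excluded classes. Growth is polynomial in the second case and only there.
\item Theorem \ref{antichain}: there is an infinite set of classes of surfaces in $\C^3$, no two of which are adjacent. There is no such set for curves.
\item Theorem \ref{brieskorn}: the (a,b)-module which Barlet attaches in [B.06] to a non-isolated singularity is a quotient of the Brieskorn lattices of all the isolated singularities close to it. This holds for any critical locus.
\end{enumerate}

Earlier work starts from a given germ $g$ with a one-dimensional critical locus and studies the germs $g+\ell^k$. Their Milnor number, monodromy and spectrum were computed by Iomdin [I.74], Siersma [Si.90] and M.~Saito [Sa.91]. Pellikaan [P.89] studied the limits, or \emph{stems}, of transversal type $A_1$, and Schrauwen [Sc.90] defined topological series of plane curves. We treat the converse question, whether series account for all singularities. In positive characteristic the situation is different, since bounded modality already gives finitely many families (see [Sv.26]).

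Following Teissier [T.73], we view a singularity as an arc in a deformation space of its hyperplane section. We cut the space of arcs into pieces by a resolution of the discriminant, as in [DL.99] and [ELM.04]. The main point is to control which pieces are irreducible components; this is Proposition \ref{collision}. The compactness argument of section 4 is akin to the limit arguments of [dFM.09], and the statement of the dichotomy is modelled on the theory of graphs with an excluded planar minor [RS.86].

We give no explicit bound for the number of series. Note also that our classes are those of Whitney equisingularity. Each component of a $\mu$-constant stratum has a dense class, so it occurs in a series, but we count these components separately only for fixed modality (Corollary \ref{modality}).

\section{Classes and series.}

\subsection{Generalities.}

Fix $n\geq1$. Let $R=\C[[z,x_1,\dots,x_n]]$, with maximal ideal $\m$. A \emph{germ} is an element of $\m^2$, and equivalence means right equivalence. Isolated singularities are finitely determined, so nothing is lost by using formal series.

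A \emph{cylinder} is the inverse image of a constructible set of jets. Its closure, irreducible components and codimension are read on jets of large order. We use the same language for arcs on a smooth variety. Since $\C$ is uncountable, we have the following compactness property (see [ELM.04, Lemma 1.2]):
\begin{equation}
\text{a decreasing sequence of non-empty cylinders has a common point.}\tag{C}
\end{equation}

For $1\le i\le n+1$ let $\mu^{(i)}(f)$ be the least Milnor number of the restriction of $f$ to a linear subspace of dimension $i$. Put $\mu=\mu^{(n+1)}$ and $\mu^*=(\mu^{(1)},\dots,\mu^{(n+1)})$. This sequence is non-decreasing and invariant under equivalence [T.73]. The sets $\{\mu^{(i)}\geq k\}$ are closed cylinders.

\begin{defn}
A {\bf class} is an irreducible component of a set $\{f\in\m^2 : \mu^*(f)=\mathrm{const}\}$ with $\mu<\infty$. We write $c(K)$ for the codimension of a class $K$ in $\m^2$. We say that $K$ is {\bf adjacent} to $K'$, and write $K\to K'$, if $K\subset\overline{K'}$.
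\end{defn}

A class is a union of orbits, each of codimension $\mu-1$ in $\m^2$. Its \emph{number of moduli} is therefore
$$m(K)=\mu(K)-1-c(K)\geq0.$$
Adjacency is a partial order, and $c$ decreases strictly along a proper adjacency. An \emph{antichain} is a set of pairwise incomparable elements.

A subset $D$ of $\N^r$ is \emph{initial} if $v\leq v'\in D$ implies $v\in D$. A \emph{box} is a set $w+\N^J$ with $J\subset\{1,\dots,r\}$.

\begin{lemma}\label{dickson}
The set $\N^r$ has no infinite antichain. A difference of two initial subsets is a finite disjoint union of boxes.
\end{lemma}

\proof The first assertion is Dickson's lemma. It implies that the complement of an initial set has finitely many minimal elements. So, for $L$ large, membership depends only on the numbers $\min(v_i,L)$. Fixing these numbers defines a box. \qed

\subsection{Series and their stems.}

\begin{defn}\label{series}
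A {\bf series} of rank $r\geq0$ is a family $(K_v)_{v\in\N^r}$ of pairwise distinct classes, all with the same $\mu^{(1)},\dots,\mu^{(n)}$, satisfying the following conditions.
\begin{enumerate}[i)]
\item We have $K_{v'}\to K_v$ whenever $v'\geq v$.
\item There are positive integers $N_i,\nu_i$ such that
$$\mu(K_v)=\mu(K_0)+\sum N_iv_i,\qquad c(K_v)=c(K_0)+\sum\nu_iv_i .$$
\item There are a polynomial $F(y;x)$ in $x$, with coefficients holomorphic on an open set $\Omega\subset\C^s$, and a set $\mathcal Y$ of convergent arcs $y(z)$ in $\Omega$ with $y_1(0)=\dots=y_r(0)=0$, with the following property. For every $v$, the germs
$$f_{v,y}=F\big(z^{v_1}y_1(z),\dots,z^{v_r}y_r(z),y_{r+1}(z),\dots,y_s(z);x\big),\qquad y\in\mathcal Y,$$
belong to $K_v$, their restrictions to $z=0$ have Milnor number $\mu^{(n)}$, and the union of their orbits is dense in $K_v$.
\end{enumerate}
For $r\geq1$, the germs $g_y=F(0,\dots,0,y_{r+1}(z),\dots,y_s(z);x)$ are the {\bf stems} of the series.
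\end{defn}

\noindent{\bf Remarks.}
\begin{enumerate}[1)]
\item The restriction of a series to a box is a series.
\item The stem $g_y$ is the $\m$-adic limit of $f_{v,y}$ when all the $v_i$ tend to infinity, so $\mu(g_y)=\infty$. Its restriction to $z=0$ has an isolated singularity. Hence its critical locus is a curve.
\end{enumerate}

\section{The finiteness theorem.}

\subsection{Statement.}

\begin{thm}\label{main}
For every $\lambda\geq1$, the set of classes with $\mu^{(n)}=\lambda$ is the disjoint union of finitely many series. In particular
$$\sum_{\mu^{(n)}(K)=\lambda}t^{\mu(K)}u^{c(K)}$$
is a finite sum of rational functions of the form $t^{\mu_0}u^{c_0}\prod_i(1-t^{N_i}u^{\nu_i})^{-1}$.
\end{thm}

The proof occupies the next three subsections, in which $\lambda$ is fixed.

\subsection{Singularities as arcs.}

Put $d=\lambda+2$. Let $P$ be the affine space of polynomials
$$h=x_1^{d+1}+\dots+x_n^{d+1}+(\text{terms of degree}\leq d).$$
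The algebras $\C[x]/(\partial h)$ form a free module of rank $d^n$ over $\mathcal O(P)$. Let $\Delta(h)$ be the determinant of multiplication by $h$. It is a non-zero polynomial on $P$. Let $P^\circ\subset P$ be the open set where the eigenvalue $0$ has multiplicity at most $\lambda$. This multiplicity is the sum of the Milnor numbers of the singular points of $\{h=0\}\subset\C^n$.

Let $A$ be the space of formal arcs in $P$, with parameter $z$, and let $A^\circ$ consist of the arcs centred in $P^\circ$. We regard $A$ as a subset of $\C[[z]][x]\subset R$. Put
$$U=\{f\in\m^2 : \mu(f|_{z=0})=\lambda\}.$$
For $f\in U\cap A^\circ$, the origin is the only singular point of $\{f(0,x)=0\}$. Hence
\begin{equation}\label{teissier}
\ord_z\Delta(f)=\dim R/(f,\partial_{x_1}f,\dots,\partial_{x_n}f)=\mu(f)+\lambda .
\end{equation}
The second equality is Teissier's formula [T.73, II.1.2]. It follows from the relation $df=\partial_zf\,dz$ on each branch of the curve $\partial_xf=0$.

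Let $\n$ be the maximal ideal of $\C[[x]]$. Let $G$ be the group of $\C[[z]]$-automorphisms of $R$ which fix each $x_i$ modulo $\n^2R$. It preserves $U$, and acts on each space of jets through a connected algebraic group.

\begin{lemma}\label{slice}
Let $S\subset U$ be a locally closed cylinder stable under $G$. Then $K\mapsto K\cap A^\circ$ is a bijection from the irreducible components of $S$ to those of $S\cap A^\circ$. Moreover $G\cdot(K\cap A^\circ)$ is dense in $K$, and
$$\codim_A(K\cap A^\circ)=\codim_{\m^2}K+n+2 .$$
\end{lemma}

\proof We work throughout with jets of a fixed large order, and with the usual topology. For $f\in U$ put $h=f|_{z=0}$. The Jacobian ideal $J(h)$ has constant colength $\lambda$ and contains $\n^\lambda$. So the equation $\sum\xi_i\partial_ih=r$, for $r\in\n^\lambda$, is a solvable linear system of constant rank. Multiplying its solutions by quadratic monomials, we obtain linear maps $\sigma_h$, continuous in $h$, which assign to $r\in\n^d$ a vector field with coefficients in $\n^2$ such that
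$$\sigma_h(r)\cdot h=r.$$

Let $h'\in P$ satisfy $h'-h\in\n^d$. By Nakayama's lemma all the $h_t=h+t(h'-h)$ have the same Jacobian ideal. Integrating the fields $\sigma_{h_t}(h-h')$ for $0\le t\le1$ gives an element of $G$ which moves $f$ to a germ with restriction $h'$. Next let $r$ be the part of degree $>d$ of the coefficient of $z^j$. The substitution $x\mapsto x-z^j\sigma_{h'}(r)$ removes $r$ and does not change the coefficients of lower powers of $z$. Doing this for $j=1,2,\dots$ moves $f$ into $A$. We draw three consequences.

\begin{enumerate}[a)]
\item Take for $h'$ the element of $P$ with the same $d$-jet as $h$. We obtain a continuous retraction $\rho:U\to U\cap A$ with $\rho(f)\in G\cdot f$.
\item Add to this $h'$ a general form of degree $d$. By Bertini's theorem $\{h'=0\}$ is then smooth outside the origin. So every $G$-orbit in $U$ meets $A^\circ$.
\item The same induction on the powers of $z$, made to first order, shows that the $G$-orbits are transverse to $A\cap\m^2$ in $\m^2$ at the points of $U\cap A$.
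\end{enumerate}

By c), the action map $G\times(A\cap\m^2)\to\m^2$ is smooth over $U$. Hence the smooth locus of $S\cap A$ is $S_{\rm reg}\cap A$, and local codimensions agree. A connected component of $S_{\rm reg}$ is stable under $G$. Its intersection with $A$ is therefore its image by $\rho$, which is non-empty and connected. This gives the bijection with $A$ in place of $A^\circ$. By b), each component meets the open set $A^\circ$, and the density assertion holds. Finally $A\cap\m^2$ has codimension $n+2$ in $A$. \qed

\subsection{Components of contact loci.}

Let $Z\subset A$ be any locally closed cylinder, and put $Z_p=Z\cap\{\ord\Delta=p\}$. Choose a log resolution $\pi:Y\to P$ of $\Delta$ which is an isomorphism over $\Delta\neq0$. Write
$$\operatorname{div}(\Delta\circ\pi)=\sum N_iE_i,\qquad K_{Y/P}=\sum(\nu_i-1)E_i ,$$
where the $E_i$ are smooth with normal crossings and $N_i,\nu_i\geq1$. The map $\pi$ is bijective on the arcs along which $\Delta$ is not identically zero. We use the change of variables lemma of Denef and Loeser ([DL.99, Lemma 3.4]; see also [ELM.04, \S1]): if $K_{Y/P}$ has constant finite order $e$ on a cylinder of arcs of $Y$, then the image of this cylinder is a cylinder, whose codimension is larger by $e$.

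Choose $M$ such that $Z$ is defined by $M$-jets. Cut the set of $M$-jets of $\pi^{-1}(Z)$ into finitely many disjoint irreducible locally closed sets $\Sigma$, on each of which all the numbers $\min(\ord E_i,M+1)$ are constant. Let $I=I(\Sigma)$ be the set of indices for which this number is $M+1$. For $v\in\N^I$ put
$$\widetilde C(\Sigma,v)=\{\text{arcs of $Y$ with $M$-jet in }\Sigma\text{ and }\ord E_i=M+1+v_i\text{ for }i\in I\},$$
and let $C(\Sigma,v)$ be its image in $A$.

Take local coordinates which include equations $y_i$ of the $E_i$. The conditions involving $v$ bear only on coefficients of the $y_i(z)$ beyond the order $M$, and these are free. So $\widetilde C(\Sigma,v)$ is irreducible, of codimension $\codim\Sigma+\sum v_i$, and its closure contains $\widetilde C(\Sigma,v')$ for $v'\geq v$. It follows that the $C(\Sigma,v)$ are disjoint irreducible cylinders, that
\begin{equation}\label{closure}
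C(\Sigma,v')\subset\overline{C(\Sigma,v)}\quad\text{for }v'\geq v,
\end{equation}
and that, for some constants $p_\Sigma$ and $c_\Sigma$,
\begin{equation}\label{affine}
\ord\Delta|_{C(\Sigma,v)}=p_\Sigma+\sum_{i\in I}N_iv_i,\qquad \codim C(\Sigma,v)=c_\Sigma+\sum_{i\in I}\nu_iv_i .
\end{equation}

Each $Z_p$ is the disjoint union of finitely many $C(\Sigma,v)$. So exactly one of these is dense in any given irreducible component of $Z_p$. Let $D(\Sigma)\subset\N^I$ be the set of $v$ such that $C(\Sigma,v)$ is dense in a component of the corresponding $Z_p$.

\begin{prop}\label{collision}
The set $D(\Sigma)$ is initial.
\end{prop}

\proof Let $v\notin D(\Sigma)$, let $i\in I$, and let $v^+$ be obtained by adding $1$ to $v_i$. We must show that $v^+\notin D(\Sigma)$. By assumption $C(\Sigma,v)$ lies in a component $B$ of some $Z_p$ with
$$\codim B<\codim C(\Sigma,v).$$
Let $C_i$ be the image of the set of arcs of $Y$ which have order $1$ along $E_i$ and order $0$ along the other $E_j$. It is an irreducible cylinder of codimension $\nu_i$, on which $\ord\Delta=N_i$. We shall let a point of type $C_i$ collide with a point of type $B$.

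Take a convergent arc $\tilde\gamma\in\widetilde C(\Sigma,v^+)$; every jet of this cylinder is the jet of such an arc. Put $\gamma=\pi\circ\tilde\gamma$. In local coordinates as above, the $i$-th coordinate of $\tilde\gamma$ is $z^{a+1}u(z)$, with $a=M+1+v_i$ and $u(0)\neq0$. Replace it by $z^a(z-\varepsilon)u(z)$, keep the other coordinates, and call the result $\tilde\gamma_\varepsilon$. For small $\varepsilon\neq0$, the germ of $\pi\circ\tilde\gamma_\varepsilon$ at $z=0$ lies in $C(\Sigma,v)\subset B$, and its germ at $z=\varepsilon$ lies in $C_i$.

Let $\mathcal Q$ be the space of polynomials in $z$ of degree $\leq L$ with values in the vector space underlying $P$, where $L$ is so large that $Z_{p+N_i}$ is defined by $L$-jets. For $(\varepsilon,q)$ near the origin of $\C\times\mathcal Q$, consider the holomorphic disc
$$\gamma_{\varepsilon,q}=\pi\circ\tilde\gamma_\varepsilon+q .$$
Let $T$ be the set of $(\varepsilon,q)$ for which the germ of this disc at $0$ lies in $\overline B$ and its germ at $\varepsilon$ lies in $\overline{C_i}$. It is the inverse image of $\overline B\times\overline{C_i}$ under a holomorphic map to a smooth space of pairs of jets. So each component of $T$ has codimension at most $\codim B+\nu_i$.

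The set $T$ contains the axis $q=0$. Let $T_0$ be a component of the germ $(T,0)$ containing this axis, and let $T_1=T_0\cap\{\varepsilon=0\}\subset\mathcal Q$. Then $T_1$ has codimension at most $\codim B+\nu_i$ in $\mathcal Q$, and it lies in the closure of $T_0\cap\{\varepsilon\neq0\}$.

On $T_0\cap\{\varepsilon\neq0\}$ the function $\Delta\circ\gamma_{\varepsilon,q}$ is divisible by $z^p(z-\varepsilon)^{N_i}$. Passing to the limit, we find for $q\in T_1$
$$\ord\Delta(\gamma+q)\geq p+N_i,\qquad \gamma+q\in\overline B\subset\overline Z .$$
Now $\gamma\in Z_{p+N_i}$, the order of $\Delta$ is upper semicontinuous, and $Z$ is open in $\overline Z$. Hence $\gamma+q\in Z_{p+N_i}$ for all small $q\in T_1$.

Since $q\mapsto\gamma+q$ identifies $\mathcal Q$ with the space of $L$-jets, $\gamma$ lies on a component of $Z_{p+N_i}$ of codimension at most
$$\codim B+\nu_i<\codim C(\Sigma,v)+\nu_i=\codim C(\Sigma,v^+).$$
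Thus the irreducible set $C(\Sigma,v^+)$ is covered by finitely many components of smaller codimension. It lies in one of them, and $v^+\notin D(\Sigma)$. \qed

\subsection{End of the proof of Theorem \ref{main}.}

There are finitely many sequences $\lambda_1\leq\dots\leq\lambda_n=\lambda$. Fix one, and put
$$Z=\{f\in U\cap A^\circ : \mu^{(i)}(f)=\lambda_i\text{ for }i\leq n\}.$$
On the stratum $\{\mu^*=(\lambda_1,\dots,\lambda_n,\mu)\}$ we have $\mu(f|_{z=0})\geq\lambda$. So the intersection $S$ of this stratum with $U$ is open in it. A linear change of coordinates shows that $S$ meets each class of the stratum. By (\ref{teissier}), $S\cap A^\circ=Z_{\mu+\lambda}$.

Lemma \ref{slice} now gives a bijection between the classes with the given $\lambda_i$ and the pairs $(\Sigma,v)$ with $v\in D(\Sigma)$. The set $G\cdot C(\Sigma,v)$ is dense in the corresponding class. By Proposition \ref{collision} and Lemma \ref{dickson}, each $D(\Sigma)$ is a finite disjoint union of boxes. It remains to see that a box $w+\N^J$ gives a series.

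Conditions i) and ii) follow from (\ref{closure}) and (\ref{affine}). For iii), number the divisors so that $J=\{1,\dots,r\}$. Take a chart $\Omega$ of $Y$ around the centre of an arc of $\widetilde C(\Sigma,w)$, in which the divisors are coordinate hyperplanes and $E_i=\{y_i=0\}$ for $i\in J$. Let $F(y;x)$ be the polynomial $\pi(y)\in P$, and let $\mathcal Y$ be the set of convergent arcs of $\widetilde C(\Sigma,w)$ centred in $\Omega$. Multiplying each $y_i$ by $z^{v_i}$ produces exactly the convergent arcs of $\widetilde C(\Sigma,w+v)$ centred in $\Omega$. These are Zariski dense in this irreducible cylinder. \qed

\subsection{Example.}

Take $n=1$ and $\lambda=2$, that is, triple points of plane curves. The polynomial
$$F(y;x)=x^3-3y_1^2x+y_1^3(2+y_2)$$
has discriminant proportional to $y_1^6y_2(4+y_2)$. With $\ord y_1=k\geq1$ and $\ord y_2=i\geq1$, one obtains Arnold's classes $J_{k,i}$, where $J_{1,i}=D_{4+i}$. They have $\mu=6k+i-2$ and $m=k-1$. This is a series of rank two, with $(N_1,\nu_1)=(6,5)$ and $(N_2,\nu_2)=(1,1)$. The remaining classes $J_{k,0}$, $E_{6k}$, $E_{6k+1}$, $E_{6k+2}$ of [A.76] give
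$$\sum t^{\mu(K)}u^{m(K)}=\frac{1}{1-ut^6}\Big(\frac{t^4}{1-t}+t^6+t^7+t^8\Big).$$

\section{Hereditary families.}

\subsection{Deforming a non-isolated singularity.}

For an isolated germ $h$, the closure $\overline O(h)$ of its orbit is a closed cylinder. Put
$$e_k=z^k+x_1^3+x_2^2+\dots+x_n^2\qquad(k\geq2).$$

\begin{lemma}\label{deform}
Let $g\in\m^2$.
\begin{enumerate}[a)]
\item If the critical locus of $g$ has dimension $\geq2$, then $g\in\overline O(h)$ for every isolated germ $h$ of corank $\leq2$.
\item If the critical locus contains a curve along which the Hessian of $g$ has corank $\geq2$, then $g\in\overline O(e_k)$ for every $k$.
\end{enumerate}
\end{lemma}

\proof Put $s=2$ in case a) and $s=1$ in case b). Resolve an irreducible surface contained in the critical locus, or normalize the given curve. This gives a formal map $\varphi(t_1,\dots,t_s)$ into the critical locus, of generic rank $s$, with $\varphi(0)=0$. We have $g\circ\varphi=0$. Consider
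$$g_t(X)=g(\varphi(t)+X)\in\C[[t]][[X]].$$
Let $\mathbb K$ be an algebraically closed field containing $\C[[t]]$. It suffices to prove the assertion for $g_t$ over $\mathbb K$. Indeed $g_t$ then satisfies the equations of the orbit closure, and we may put $t=0$.

Over $\mathbb K$, the critical locus of $g_t$ contains the smooth germ parametrized by $\tau\mapsto\varphi(t+\tau)-\varphi(t)$. Choose coordinates $(u,w)$, with $u=(u_1,\dots,u_s)$, in which this germ is $w=0$. Then $g_t\in(w)^2$.

a) For general $\varepsilon$, the Morse lemma with parameters shows that $g_t+\varepsilon\sum w_j^2$ is equivalent to $\sum w_j^2$. Write $h$, up to equivalence, as $h_0(u)+\sum w_j^2$. Then $\sum w_j^2$ is the limit of $h_0(\delta u)+\sum w_j^2$ as $\delta\to0$.

b) The matrix of the part of $g_t$ quadratic in $w$ has determinant zero in $\mathbb K[[u]]$. After a linear change of $w$ over $\mathbb K[[u]]$, this quadratic part does not involve $w_1$. For general $\varepsilon$, apply the splitting lemma in $w_2,\dots,w_n$ to
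$$g_t+\varepsilon(w_1^3+w_2^2+\dots+w_n^2).$$
The critical point in these variables is $O(w_1^2)$, so the residual function is $w_1^3$ times a unit. The germ is thus equivalent to $w_1^3+w_2^2+\dots+w_n^2$, which belongs to $\overline O(e_k)$. \qed

\begin{prop}\label{large}
For each isolated germ $h$ of corank $\leq2$ there is an integer $\lambda(h)$ such that $\mu^{(n)}(f)\geq\lambda(h)$ implies $f\in\overline O(h)$.
\end{prop}

\proof If the critical locus of $g$ has dimension $\leq1$, a general hyperplane section of $g$ has an isolated singularity, by the local Bertini theorem [F.77]. By Lemma \ref{deform} a), the decreasing cylinders $\{\mu^{(n)}\geq\lambda\}\setminus\overline O(h)$ therefore have no common point. By (C), one of them is empty. \qed

\subsection{The dichotomy.}

A set $\mathcal F$ of classes is {\bf hereditary} if $K\in\mathcal F$ and $K\to K'$ imply $K'\in\mathcal F$. A class is {\bf confining} for $\mathcal F$ if it is not in $\mathcal F$, while all the other classes to which it is adjacent are in $\mathcal F$. A class belongs to $\mathcal F$ exactly when it is adjacent to no confining class.

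\begin{thm}\label{dichotomy}
For a hereditary set $\mathcal F$, the following conditions are equivalent.
\begin{enumerate}[i)]
\item Some class containing a germ of corank $\leq2$ does not belong to $\mathcal F$.
\item The number $\mu^{(n)}$ is bounded on $\mathcal F$.
\item The set $\mathcal F$ is a finite disjoint union of series.
\item The number of classes in $\mathcal F$ with Milnor number $\leq\mu$ is bounded by a polynomial in $\mu$.
\end{enumerate}
When they hold, $\mathcal F$ has no infinite antichain and has finitely many confining classes.
\end{thm}

\proof Suppose that $K_0\notin\mathcal F$ contains a germ $h$ of corank $\leq2$. By Proposition \ref{large}, each class with $\mu^{(n)}\geq\lambda(h)$ is adjacent to $K_0$. So i) implies ii).

Under ii), $\mathcal F$ lies in finitely many disjoint series, by Theorem \ref{main}. It meets each of them in an initial set of indices, and Lemma \ref{dickson} gives iii). Clearly iii) implies iv).

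Suppose that i) fails. Fix $r\geq2$, and for odd integers $k_1,\dots,k_r\geq3$ consider the plane curves
$$\prod_{j=1}^r\big((x_1-jz)^2-z^{k_j}\big).$$
By A'Campo's formula [AC.75], their monodromy has characteristic polynomial
$$(t-1)(t^{2r}-1)^{r-2}\prod_j(t^{k_j+2r-2}+1).$$
This polynomial determines the $k_j$ up to order. Adding $x_2^2+\dots+x_n^2$ multiplies the eigenvalues by a fixed sign, and the characteristic polynomial is constant on a class [LR.76]. So the number of classes in $\mathcal F$ with Milnor number $\leq\mu$ grows at least like a positive multiple of $\mu^r$. Since $r$ is arbitrary, iv) fails.

By Dickson's lemma, a finite union of series has no infinite antichain. The confining classes form an antichain. Those other than $K_0$ are not adjacent to $K_0$, so they have $\mu^{(n)}<\lambda(h)$ and lie in finitely many series. Hence they are finite in number. \qed

\subsection{Modality and the hypothesis (HI).}

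The modality of an isolated germ is $\md(f)=\max\{m(K): f\in\overline K\}$. Gabrielov's theorem [G.74] says that this maximum is attained by a class with the same Milnor number as $f$. Put
$$\md(K)=\max\{m(K'):K\to K'\},$$
which is the modality of a general member of $K$. By Gabrielov's theorem, $K$ is dense in an irreducible component of a $\mu$-constant stratum if and only if $\md(K)=m(K)$. We identify these components with the corresponding classes.

The hypothesis (HI) of [B.06] asks that the critical locus be a curve, and that near each of its points other than the origin the function be annihilated by a non-vanishing vector field.

\begin{cor}\label{modality}
Fix $m\geq0$.
\begin{enumerate}[a)]
\item The components of $\mu$-constant strata with $m$ moduli form finitely many disjoint series. Their number is a quasi-polynomial in $\mu$ for $\mu$ large.
\item For isolated $f$, the condition $\md(f)\leq m$ depends only on a jet of $f$ whose order is bounded in terms of $m$ and $n$.
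\item Each series of positive rank in a) has a stem of transversal type $A_1$, and this stem satisfies (HI).
\end{enumerate}
\end{cor}

\proof The set $\mathcal F_m=\{K:\md(K)\leq m\}$ is hereditary. The monomials $x_1z^j$ with $2k/3\leq j\leq k-2$ span a $\mu$-constant subspace of the miniversal deformation of $e_k$. So we can fix $k$ with $\md(e_k)>m$. No class of $\mathcal F_m$ is then contained in $\overline O(e_k)$. By Proposition \ref{large}, Theorem \ref{dichotomy} applies to $\mathcal F_m$.

a) In each series of $\mathcal F_m$, the condition $\md(K_v)=m$ defines a difference of initial sets, hence a finite disjoint union of boxes. On each box $m(K_v)$ is affine and lies between $0$ and $m$, so it is constant. We keep the boxes on which it equals $m$. The generating function in $\mu$ is then a finite sum of terms $t^{\mu_0}\prod(1-t^{N_i})^{-1}$.

b) We have $\md(f)>m$ exactly when $f$ lies in the closure of one of the finitely many confining classes. These closures are cylinders.

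c) Suppose that all the stems $g_y$ lie in the cylinder $\overline O(e_k)$. When all the $v_i$ are large, so do all the $f_{v,y}$, and $K_v\subset\overline O(e_k)$. This is impossible. By Lemma \ref{deform} b), some stem has a Hessian of corank one along its critical curve outside the origin. Near such a point it is a sum of $n$ squares in suitable coordinates, which gives (HI). \qed

\subsection{An infinite antichain.}

Theorem \ref{dichotomy} leaves aside the families whose limits have a critical locus of dimension $\geq2$. Its finiteness conclusions do fail there.

\begin{thm}\label{antichain}
For $n=1$ every antichain of classes is finite. For $n=2$ there is an infinite antichain of classes of multiplicity $8$.
\end{thm}

We first compute two Milnor numbers.

\begin{lemma}\label{square}
Let $Q,W$ be holomorphic germs on $\C^3$, of orders $4$ and $k\geq9$, with initial forms $Q_0,W_0$. Suppose that $C=\{Q_0=0\}\subset\mathbb P^2$ is smooth and that $Q_0$ does not divide $W_0$. Put $f=Q^2+W$.
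\begin{enumerate}[a)]
\item We have $\mu^{(2)}(f)=4k+17$.
\item Suppose that $k\geq11$ and that, after blowing up the origin, the strict transforms of $Q=0$ and $W=0$ are smooth and transverse at their common points. Then $\mu(f)+\#(C\cap\{W_0=0\})$ is finite and depends only on $k$.
\end{enumerate}
\end{lemma}

\proof a) A general plane section has multiplicity $8$ and four tangent lines. After one blow-up it has a point of type $A_{k-9}$ over each tangent. Its Milnor number is therefore $8\cdot7+4(k-9)-3$.

b) Let $\Gamma$ be defined by $dQ\wedge dW=0$. Consider a non-constant arc in $\Gamma$ through the origin, and let $e$ be a coordinate of least order along it. On the blow-up write $Q=e^4y$ and $W=e^ku$. We claim that $\ord y\leq\ord e$.

If not, the lifted arc is centred on $C$, where we have local coordinates $(e,y,w)$. Along the arc, $(4y\,de+e\,dy)\wedge(ku\,de+e\,du)=0$ gives
$$u_w=0,\qquad ku=4yu_y-eu_e .$$
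So $u$ vanishes at the centre, and by transversality $u_e$ has a non-zero value $\beta$ there. The second equation gives $ku\sim-\beta e$. Integrating $du=u_e\,de+u_y\,dy$ along the arc gives $u\sim\beta e$. This contradiction proves the claim.

Thus $\ord Q^2\leq10\ord e<\ord W$ on every arc of $\Gamma$. In particular $Q$ and $f$ vanish on $\Gamma$ only at the origin. So $\Gamma$ is a curve, Cohen--Macaulay since it is determinantal, and $f$ has an isolated singularity. Moreover $(\Gamma\cdot f)=2(\Gamma\cdot Q)$. Apply the L\^e--Greuel formula [Gr.75] to the reduced curve $X=\{Q=W=0\}=\{f=Q=0\}$:
$$\mu(f)+\mu(X)=(\Gamma\cdot f),\qquad \mu(Q)+\mu(X)=(\Gamma\cdot Q).$$
As $\mu(Q)=27$, we get $\mu(f)=54+\mu(X)$.

The blow-up of $X$ is smooth. So the number $r$ of branches of $X$ is $\#(C\cap\{W_0=0\})$, and $\dim\mathcal O_X/\m^j=4kj-\delta(X)$ for $j$ large. The tangent cone of $X$ is a complete intersection of type $(4,k)$, so $\delta(X)$ depends only on $k$. We conclude by the formula $\mu(X)=2\delta(X)-r+1$ of [BG.80]. \qed

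\noindent\textit{\underline{Proof} of Theorem \ref{antichain}.} For $n=1$, take one member of an antichain and apply Theorem \ref{dichotomy} to the set of classes not adjacent to it.

Let $n=2$. Say that a point $p$ of a smooth plane quartic $C$ has \emph{order} $k$ if $\mathcal O_C(1)(-4p)$ has order exactly $k$ in $\operatorname{Pic}^0C$.

\smallskip
\emph{Arbitrarily large finite orders occur.} On an elliptic curve take $q_1=0$, and general points $q_2,q_3,q_4$ whose sum is a given point of large odd order $l$. Let $\psi$ be a double cover branched at the $q_i$, with source $C$ and ramification points $p_i$. The curve $C$ has genus $3$. It is not hyperelliptic, for otherwise the $q_i$ would fall into two pairs with equal sums. We have $K_C=p_1+\dots+p_4$, hence
$$2(4p_1-K_C)=\psi^*(3q_1-q_2-q_3-q_4).$$
So $p_1$ has order $l$ or $2l$.

\smallskip
\emph{The classes.} For each order $k\geq11$ which occurs, choose $C=\{Q_0=0\}$ and $p\in C$ of order $k$. Let $W_0$ be a form of degree $k$ cutting out $4k\,p$ on $C$, and let $\ell$ be a linear form with $\ell(p)\neq0$. The germ
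$$f_0=Q_0^2+W_0+\ell^{k+1}$$
satisfies all the hypotheses of Lemma \ref{square}. Let $K_k$ be a class containing it.

Let $f\in K_k$ be a polynomial, of a fixed large degree, close to $f_0$. It has multiplicity $8$ and $\mu^{(2)}(f)>49$, so its initial form is not reduced. Since $Q_0$ is irreducible, this form is the square of a quartic $Q_0'$ close to $Q_0$.

For $9\leq j\leq k+1$, fix a complement $H_j$ to the multiples of $Q_0$ among the forms of degree $j$, with $W_0\in H_k$ and $\ell^{k+1}\in H_{k+1}$. It is also a complement to the multiples of $Q_0'$. Completing the square degree by degree, we write $f=Q'^2+W'$, continuously in $f$, where $W'\in\m^9$ has its component of degree $j$ in $H_j$ for $j\leq k+1$. Then $W'$ has order at most $k$, and its initial form is not divisible by $Q'_0$. By Lemma \ref{square} a), this order is exactly $k$.

The transversality in Lemma \ref{square} b) is an open condition. As $\mu(f)=\mu(f_0)$, the initial form of $W'$ vanishes at a single point $p'$ of $\{Q'_0=0\}$, close to $p$. The order of $p'$ thus divides $k$. It equals $k$, because triviality of a line bundle is a closed condition.

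Let $T_k$ be the Zariski closure of the set of initial forms of members of $K_k$. It is irreducible. Having a point of order $k$ is a constructible condition on quartics. So a general member of $T_k$ is the square of a smooth quartic with a point of order $k$.

\smallskip
\emph{Conclusion.} The classes $K_k$ are distinct. An adjacency $K_{k'}\to K_k$ forces $k'\geq k$ and $T_{k'}\subset T_k$. If the $K_k$ contained no infinite antichain, Ramsey's theorem would give an infinite chain of them. Along this chain the $T_k$ decrease, so they are eventually equal. A very general member of this common variety gives a smooth quartic with points of infinitely many finite orders. The differences of these points are torsion in the Jacobian. But a curve of genus $\geq2$ embedded in its Jacobian contains finitely many torsion points, by Raynaud's theorem [R.83]. \qed

\section{The Brieskorn module of a stem.}

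\subsection{A growth estimate.}

Let $g\in\m^2$ be convergent and non-zero, with any critical locus. On the Brieskorn module $\Omega^{n+1}/d(\operatorname{Ker}dg)^n$, the operators $a$ and $b$ are defined by
$$a[\omega]=[g\omega],\qquad b[d\eta]=[dg\wedge\eta],$$
and satisfy $ab-ba=b^2$. By Barlet and Saito [BS.07, Theorems 1 and 2.3], the quotient of this module by its torsion embeds in the Gauss--Manin system. The image is a lattice whose rank is the $n$-th Betti number of the Milnor fibre, and it contains $V^\alpha$ for $\alpha$ large. Here $a=t$, $b=\partial_t^{-1}$, and $V^\alpha$ consists of the sections whose periods involve only exponents $\geq\alpha$.

Let $E(g)$ be the $b$-adic completion of this lattice. Under (HI) it is the (a,b)-module $\mathcal L(E')$ of [B.06]. For an isolated singularity it is the completed Brieskorn lattice.

\begin{lemma}\label{growth}
There is an integer $\kappa$ such that $[\omega]\in b^jE(g)$ for all $j\geq1$ and all $\omega\in\m^{\kappa j}\Omega^{n+1}$.
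\end{lemma}

\proof In a small ball, consider the points where $g\neq0$ and the level set of $g$ is tangent to a sphere centred at $0$. By Thom's condition $a_g$ (see [HL.73]), the closure of this set meets $g=0$ at most at the origin. By {\L}ojasiewicz's inequality, $\|X\|^\theta<|g(X)|$ on this set for some integer $\theta$. So, for small $t>0$, the Milnor fibre $g=t$ retracts onto its part in the ball of radius $t^{1/\theta}$.

By subanalytic triviality, each horizontal homology class is represented by a subanalytic family of $n$-cycles $\gamma_t$ in these balls. The volumes of the $\gamma_t$ are bounded. Since $\|dg\|\geq|g|$ near $0$, we get
$$\int_{\gamma_t}\omega/dg=O(t^{k/\theta-1})\qquad\text{for }\omega\in\m^k\Omega^{n+1}.$$
Thus $[\omega]\in V^{k/\theta-1}$. Finally $V^{\alpha+j}=b^jV^\alpha\subset b^jE(g)$ for a fixed large $\alpha$. \qed

\subsection{The quotient theorem.}

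The Bernstein polynomial of $E(g)$ is the minimal polynomial of $-b^{-1}a$ on $\widetilde E/b\widetilde E$, where $\widetilde E$ is the saturation of $E(g)$ under $b^{-1}a$. For an isolated singularity it is the reduced Bernstein--Sato polynomial [M.75].

\begin{thm}\label{brieskorn}
There is an integer $k$ such that, for every convergent $f$ with $f-g\in\m^k$, there is a surjective morphism of (a,b)-modules $E(f)\to E(g)$. If $f$ has an isolated singularity, the Bernstein polynomial of $E(g)$ divides the reduced Bernstein--Sato polynomial of $f$.

This applies in particular to a stem $g=g_y$ and to $f=f_{v,y}$, as soon as all the $v_i$ are large.
\end{thm}

\proof Take $k\geq2\kappa$ larger than the order of $g$, and put $p=f-g$. We use the usual perturbation series of an oscillating integral:
$$\Phi(\omega)=\sum_{j\geq0}\frac{(-1)^j}{j!}\,b^{-j}[p^j\omega],\qquad\omega\in\Omega^{n+1}.$$
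By Lemma \ref{growth}, the $j$-th term lies in $b^jE(g)$. So the series converges, and $\Phi(\omega)\equiv[\omega]$ modulo $bE(g)$. The identities
$$[p^jdg\wedge\eta]=b[p^jd\eta]+jb[p^{j-1}dp\wedge\eta],\qquad b^{-j}a=ab^{-j}+jb^{1-j}$$
give $\Phi(dg\wedge\eta)=b\Phi(d\eta)-\Phi(dp\wedge\eta)$ and $\Phi(g\omega)=a\Phi(\omega)-\Phi(p\omega)$. In other words,
$$\Phi(df\wedge\eta)=b\,\Phi(d\eta),\qquad\Phi(f\omega)=a\,\Phi(\omega).$$
As $b$ is injective on $E(g)$, the map $\Phi$ kills $d(\operatorname{Ker}df)^n$ and the torsion of the Brieskorn module of $f$. It therefore defines a morphism $E(f)\to E(g)$. This morphism is surjective modulo $b$, hence surjective. It induces a surjection of the saturations, which gives the divisibility. \qed

\section*{References}

\begin{itemize}
\item{[AC.75]} N. A'Campo: {\it La fonction z\^eta d'une monodromie.} Comment. Math. Helv. 50 (1975), p.~233--248.
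\item{[A.75]} V. I. Arnold: {\it Critical points of smooth functions and their normal forms.} Russian Math. Surveys 30:5 (1975), p.~1--75.
\item{[A.76]} V. I. Arnold: {\it Local normal forms of functions.} Invent. Math. 35 (1976), p.~87--109.
\item{[B.06]} D. Barlet: {\it Sur certaines singularit\'es non isol\'ees d'hypersurfaces I.} Bull. Soc. Math. France 134 (2006), p.~173--200.
\item{[BS.07]} D. Barlet and M. Saito: {\it Brieskorn modules and Gauss--Manin systems for non-isolated hypersurface singularities.} J. London Math. Soc. 76 (2007), p.~211--224.
\item{[BG.80]} R.-O. Buchweitz and G.-M. Greuel: {\it The Milnor number and deformations of complex curve singularities.} Invent. Math. 58 (1980), p.~241--281.
\item{[DL.99]} J. Denef and F. Loeser: {\it Germs of arcs on singular algebraic varieties and motivic integration.} Invent. Math. 135 (1999), p.~201--232.
\item{[ELM.04]} L. Ein, R. Lazarsfeld and M. Musta\c t\u a: {\it Contact loci in arc spaces.} Compos. Math. 140 (2004), p.~1229--1244.
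\item{[dFM.09]} T. de Fernex and M. Musta\c t\u a: {\it Limits of log canonical thresholds.} Ann. Sci. \'Ec. Norm. Sup. 42 (2009), p.~491--515.
\item{[F.77]} H. Flenner: {\it Die S\"atze von Bertini f\"ur lokale Ringe.} Math. Ann. 229 (1977), p.~97--111.
\item{[G.74]} A. M. Gabrielov: {\it Bifurcations, Dynkin diagrams, and modality of isolated singularities.} Funct. Anal. Appl. 8 (1974), p.~94--98.
\item{[Gr.75]} G.-M. Greuel: {\it Der Gau{\ss}-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten.} Math. Ann. 214 (1975), p.~235--266.
\item{[HL.73]} H. Hamm and L\^e D. T.: {\it Un th\'eor\`eme de Zariski du type de Lefschetz.} Ann. Sci. \'Ec. Norm. Sup. 6 (1973), p.~317--355.
\item{[I.74]} I. N. Iomdin: {\it Complex surfaces with a one-dimensional set of singularities.} Siberian Math. J. 15 (1974), p.~748--762.
\item{[LR.76]} L\^e D. T. and C. P. Ramanujam: {\it The invariance of Milnor's number implies the invariance of the topological type.} Amer. J. Math. 98 (1976), p.~67--78.
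\item{[M.75]} B. Malgrange: {\it Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee.} Lecture Notes in Math. 459, Springer (1975), p.~98--119.
\item{[P.89]} R. Pellikaan: {\it Series of isolated singularities.} Contemp. Math. 90 (1989), p.~241--259.
\item{[R.83]} M. Raynaud: {\it Courbes sur une vari\'et\'e ab\'elienne et points de torsion.} Invent. Math. 71 (1983), p.~207--233.
\item{[RS.86]} N. Robertson and P. D. Seymour: {\it Graph minors V. Excluding a planar graph.} J. Combin. Theory Ser. B 41 (1986), p.~92--114.
\item{[Sa.91]} M. Saito: {\it On Steenbrink's conjecture.} Math. Ann. 289 (1991), p.~703--716.
\item{[Sc.90]} R. Schrauwen: {\it Topological series of isolated plane curve singularities.} Enseign. Math. 36 (1990), p.~115--141.
\item{[Si.90]} D. Siersma: {\it The monodromy of a series of hypersurface singularities.} Comment. Math. Helv. 65 (1990), p.~181--197.
\item{[Sv.26]} Y. Svoray: {\it Determinacy and modality in positive characteristic.} arXiv:2610.07092 (2026).
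\item{[T.73]} B. Teissier: {\it Cycles \'evanescents, sections planes et conditions de Whitney.} Ast\'erisque 7--8 (1973), p.~285--362.
\end{itemize}

\end{document}
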